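\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\inp}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mdim}{dim_M}

\begin{document}

\title[Prescribed boundary singular sets]{Prescribed boundary singular sets for Navier--Stokes flows with speed-preserving restarts}
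\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limits of the energy method in the boundary regularity theory of the three-dimensional Navier--Stokes equations. In any smooth bounded domain, every compact subset of the lateral boundary with parabolic Minkowski dimension less than one is exactly the singular set of a finite energy no-slip flow with two properties. It solves the unforced equations outside a closed null set of times, and it satisfies the local energy balance with equality across all times, up to the boundary. Singular sets of parabolic Hausdorff dimension one also occur.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask which subsets of a rigid wall are compatible, as singular sets, with the energy balance of the Navier--Stokes equations
\begin{equation}\label{NS}
\partial_t v+(v\cdot\nabla)v-\Delta v+\nabla\pi=0,\qquad \divv v=0,\qquad v|_{\partial\Omega}=0,
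\end{equation}
in a bounded domain $\Omega\subset\bR^3$ with smooth boundary. A point of $\overline\Omega\times(0,\infty)$ is called singular if $v$ is essentially unbounded in each of its neighborhoods.

Weak solutions go back to Leray \cite{Leray}, and the study of their singular points to Scheffer \cite{Sch1}. Caffarelli, Kohn, and Nirenberg \cite{CKN} proved that the interior singular set of a suitable weak solution has zero one-dimensional parabolic Hausdorff measure. Seregin \cite{Se} proved the same on a flat wall, and Seregin, Shilkin, and Solonnikov \cite{SSS} on a curved one.

The Minkowski dimension is harder to control. The interior bound $5/3$ of \cite{RS} was lowered in a series of papers, including \cite{Ku,KY,HWZ}, to $7/6$ by Wang and Yang \cite{WY} and to $15/13$ by Lu, Chi, and Ren \cite{LCR}. On the boundary, Choe and Yang \cite{CY} obtained $3/2$, and Wang and Yang \cite{WY} obtained $10/9$. Choe and Yang also pointed out that the Hausdorff bound on the wall is no better than the interior one, even though the wall has lower dimension. It is therefore natural to ask whether the no-slip condition can push the exponent below one, or restrict the shape of the singular set in some other way.

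In the interior, the limits of the energy method were found by Scheffer \cite{Sch2,Sch3}; see O\.za\'nski \cite{O1,O2} for a simpler account and refinements. Scheffer constructed fields that satisfy the local energy inequality and the pressure equation and blow up at one instant on a Cantor set of dimension close to one. These fields are driven by a force that opposes the motion, and it is noted in \cite{O1} that even an approximate energy equality is not known to be attainable in this way with positive viscosity. Singular flows driven by singular forces appear in \cite{Ro,Zh}. The recent blow-up construction of OpenAI, for which we refer to Lei and Ren \cite{LR}, produces an interior singular point with a smooth force. None of these results addresses the size of the singular set on a wall.

Our main result is the following.

\begin{thm}\label{T}
Let $K\subset\partial\Omega\times(0,\infty)$ be compact with $\Mdim K<1$. There is a pair $(v,\pi)$ on $\Omega\times(0,\infty)$ with the following properties.
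\begin{enumerate}[\rm(i)]
\item $v\in L^\infty_tL^2_x\cap L^2_tH^1_0$, $\pi\in L^{5/3}$, and $\nabla\pi\in L^{5/4}$.
\item Outside a closed set $Z$ of times of measure zero, $(v,\pi)$ is smooth up to the boundary and solves \eqref{NS}.
\item For every $\psi\in C_c^\infty(\overline\Omega\times(0,\infty))$,
\begin{equation}\label{LEE}
2\iint|\nabla v|^2\psi=\iint|v|^2(\partial_t\psi+\Delta\psi)+(|v|^2+2\pi)\,v\cdot\nabla\psi .
\end{equation}
\item The singular set of $v$ is exactly $K$.
\end{enumerate}
The same holds for certain sets $K$ of parabolic Hausdorff dimension one. These can be chosen inside one time slice, or over one point of the wall.
\end{thm}

We close the introduction with some remarks. Apart from the time projection of $K$, the set $Z$ consists of isolated times. At each of them the flow is restarted from a divergence-free field with the same speed, $|v(t+)|=|v(t-)|$ almost everywhere. A restart neither adds, removes, nor moves energy, so all the concentration of energy is produced by \eqref{NS} itself.

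The momentum equation does fail at the restarts. We therefore do not obtain singular solutions of \eqref{NS}, and we do not decide whether such solutions exist at a wall. All the other requirements on a boundary suitable weak solution hold, and the four quantities in the criteria of \cite{CY,WY} are integrable. The existing boundary proofs use the momentum equation to estimate the part of the pressure generated by viscosity at the wall, and in our examples this part can be made arbitrarily small. The theorem shows that no argument based only on (i)--(iii) can lower the exponent one, or exclude any compact set of smaller Minkowski dimension.

From Scheffer we take axisymmetric fields with prescribed modulus, the transfer of energy through the pressure, and switching to a field of smaller modulus. The rapid alternation in Lemma \ref{L3} is the relaxation idea of control theory, and Lemma \ref{L6} is an elementary convex integration in the style of \cite{DS}. The new ingredients are rings that move and dilate at will, a way of making any number of them evolve independently, and the passage from the resulting inequality to true Navier--Stokes evolution with equality.

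\section{The Minkowski dimension}

We use the parabolic distance $|x-x'|+|t-t'|^{1/2}$. Hausdorff dimension refers to this distance.

\begin{defn}
Let $N(K,r)$ be the least number of parabolic balls of radius $r$ that cover $K$. The parabolic Minkowski dimension of $K$ is
\[
\Mdim K=\limsup_{r\to0}\frac{\log N(K,r)}{\log(1/r)}.
\]
\end{defn}

Call a sequence of integers $\mu_n\ge2$ \emph{slow} if $\mu_n\le\mu_{n+1}\le\mu_n+1$ and $\mu_n\to\infty$. Put $r_n=(\mu_1\cdots\mu_n)^{-1}$ and fix $\Theta\ge1$. Then $\Theta^n=r_n^{-o(1)}$ and $r_{n+1}=r_n^{1+o(1)}$. We shall realize all compact sets $K$ that satisfy
\begin{equation}\label{sum}
\sum_n\Theta^nr_nN(K,r_n)<\infty
\end{equation}
for a particular $\Theta$ and a particular slow sequence.

\begin{ex}\label{X1}
If $\Mdim K<1$, then \eqref{sum} holds for every $\Theta$ and every slow sequence.
\end{ex}

\begin{ex}\label{X2}
Let $k_n=\max\{1,\lfloor\mu_n/2\Theta\rfloor\}$. Construct a Cantor set in $[0,1]$ by dividing each interval of generation $n-1$ into $\mu_n$ equal parts and keeping $k_n$ of them. Let $K$ be its image on a smooth boundary arc at a fixed time. Then $N(K,r_n)\lesssim k_1\cdots k_n\lesssim(2\Theta)^{-n}r_n^{-1}$, so \eqref{sum} holds. Since $k_1\cdots k_n=r_n^{-1+o(1)}$, the natural probability measure on $K$ gives mass at most $r^{1-o(1)}$ to a ball of radius $r$. Thus $K$ has Hausdorff dimension one. Dividing a time interval into $\mu_n^2$ parts and keeping $k_n$ of them gives such a set over a single boundary point.
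\end{ex}

\section{Preliminaries}

\begin{nota}
We write $A\lesssim B$ for $A\le CB$. The Helmholtz projection in $\Omega$ is $\bP$, and a field is \emph{solenoidal} if it lies in the range of $\bP$. Fields are extended by zero outside $\Omega$, and $e^{s\Delta}$ is the heat semigroup of $\bR^3$. The average of a finite family indexed by $\omega$ is written $\inp{\cdot}$.
\end{nota}

The pressure of a tensor $F$ is the function $p$ with mean zero such that $\int p\Delta\chi=-\int F:\nabla^2\chi$ for all smooth $\chi$ with vanishing normal derivative. Let $p[v]$ be the pressure of $v\otimes v$. If $v$ is solenoidal and vanishes on $\partial\Omega$, then $\nabla p[v]=-(I-\bP)(v\cdot\nabla v)$, and
\begin{equation}\label{pE}
\norm{p[v]}_{5/3}\lesssim\norm v_{10/3}^2,\qquad \norm{\nabla p[v]}_{5/4}\lesssim\norm{v\cdot\nabla v}_{5/4}.
\end{equation}
For a smooth solution of \eqref{NS} we have $\pi=p[v]+\pi_S$, where $\nabla\pi_S=(I-\bP)\Delta v$ and $\pi_S$ has mean zero. If $\nu$ is the inner normal, then $\int\nabla\pi_S\cdot\nabla\chi=\int_{\partial\Omega}(\nu\times\curl v)\cdot\nabla\chi$. By duality, the trace theorem, and the embedding $C^{1/4}\subset W^{1/5,5/4}$ on $\partial\Omega$,
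\begin{equation}\label{pS}
\norm{\pi_S}_{5/3}\lesssim\norm{\nabla v}_{C^0(\partial\Omega)},\qquad
\norm{\nabla\pi_S}_{5/4}\lesssim\norm{\nabla v}_{C^{1/4}(\partial\Omega)}.
\end{equation}

Let $\cA$ be the Stokes operator on the solenoidal fields in $L^{100}(\Omega)$, and let $X_\beta=D(\cA^\beta)$ for $0\le\beta<1$. We use the following standard facts \cite{G,GM}.
\begin{itemize}
\item $X_\beta\subset H^{2\beta,100}$, and $X_\beta$ contains the compactly supported solenoidal fields of this space. The inclusions between the spaces $X_\beta$ are compact. In particular $X_{1/40}\subset L^\infty$, $X_{0.55}\subset C^1$, and $X_{0.65}\subset C^{1,1/4}$.
\item $\norm{e^{-s\cA}\zeta}_{X_\beta}\lesssim s^{-\beta}\norm\zeta_{100}$ and $\norm{e^{-s\cA}\bP\divv F}_{X_\beta}\lesssim s^{-1/2-\beta}\norm F_{100}$.
\item The system \eqref{NS} is locally well posed in each $X_\beta$. Its solution $S_sy$ with data $y$ is smooth up to the boundary for $s>0$. While the $L^{100}$ norm stays below $R$ and $s\le1$, we have $\norm{S_sy}_{X_\beta}\le C(R,\beta)s^{-\beta}$.
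\end{itemize}
We also use the boundedness of $\bP$ on $C^{1/4}(\overline\Omega)$ and the theorem of Abe and Giga \cite{AG}: for bounded solenoidal $\zeta$ and $s\le1$,
\begin{equation}\label{AG}
\norm{e^{-s\cA}\zeta}_\infty\lesssim\norm\zeta_\infty .
\end{equation}

\begin{defn}
Let $J$ be a compact interval. A field $y$ on $\Omega\times J$, solenoidal at each time, is \emph{admissible} if it has compact support, is smooth on the relatively open set $G=\{y\ne0\}$, and near each point of the edge $\overline G\setminus G$ has the form
\[
y=\varphi_+^{3/2}Y_0+\varphi_+^2Y_1
\]
with $\varphi,Y_0,Y_1$ smooth, $\nabla\varphi\ne0$, and $Y_0\ne0$. It is \emph{strict} if
\[
\cR[y]:=y\cdot\big(\Delta y-\partial_ty-y\cdot\nabla y-\nabla p[y]\big)>0\quad\text{on }G.
\]
\end{defn}

An admissible field is $C^1$ in space and time, and bounded in $C^{1,1/2}$ in space. Its Laplacian is an integrable function, and near the edge
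\begin{equation}\label{edge}
\Delta y=\tfrac34\varphi^{-1/2}|\nabla\varphi|^2Y_0+O(1)\quad\text{on }\{\varphi>0\}.
\end{equation}
Hence $\cR[y]\gtrsim|y|^{2/3}$ near the edge. There the viscosity dominates any bounded pressure gradient.

The last fact of this section compares the Stokes and heat semigroups.

\begin{lem}\label{L1}
Let $d_\zeta(s)=e^{-s\cA}\zeta-e^{s\Delta}\zeta$, and let $s\to0$.
\begin{enumerate}[\rm(a)]
\item $\norm{d_\zeta(s)}_{L^\infty(\Omega)}=O(s^2)$, uniformly for $\zeta$ bounded in $X_0$ and supported in a fixed compact subset of $\Omega$.
\item $d_\zeta(s)\to0$ locally uniformly in $\Omega$, uniformly for $\zeta$ in a compact subset of $X_0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), $e^{s\Delta}\zeta$ is divergence free in $\bR^3$, and its boundary values vanish to infinite order at $s=0$ in every $C^k$ norm. Subtract a divergence-free extension of these values with the same property. What remains of $d_\zeta$ solves the Stokes system with zero initial and boundary data and a force that vanishes to infinite order. This gives (a).

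In (b), $d_\zeta(s)\to0$ in $L^{100}(\Omega)$ and $\divv d_\zeta=0$. Extended by zero to $s<0$, $\curl d_\zeta$ solves the heat equation, so it tends to zero in $C^\infty_{\rm loc}(\Omega)$. The interior div-curl estimate gives (b).
\end{proof}

\section{Auxiliary lemmas}

The first three lemmas construct strict fields. The last three turn them into solutions of \eqref{NS} with restarts.

In cylindrical coordinates $(\rho,\theta,z)$ let
\[
\varphi=\tfrac1{16}-(\rho-\tfrac12)^2-z^2,\qquad e_0=c_0\varphi_+^3,\qquad\int e_0=1 .
\]
The set $\{\varphi>0\}$ is a ring in $B(0,3/4)$. Its cross-section is a disc $\bD$ in the $(\rho,z)$ plane. The constants $\kappa\le1/16$ and $\Lambda$ in the next definition will be fixed in Lemma \ref{L2}.

\begin{defn}
A \emph{particle} on a compact time interval consists of a fixed axis direction and smooth functions $c(t)\in\Omega$, $a(t)>0$, $m(t)>0$, called its center, radius, and mass. We require that $c'$ be parallel to the axis, that $d=\dist(c,\partial\Omega)\ge2a$, and that
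\begin{equation}\label{part}
m'=-\Lambda\frac m{a^2},\qquad |c'|+|a'|\le\kappa\Big(\frac m{a^3}\Big)^{1/2},\qquad (|c'|+|a'|)\,a^5\le\kappa d^4 .
\end{equation}
Its \emph{ball} is $B(c,a)$. Its \emph{density} is $e=ma^{-3}e_0((x-c)/a)$, with $e_0$ rotated to the given axis.
\end{defn}

These conditions are invariant under the Navier--Stokes scaling, in which mass scales like length.

\begin{lem}\label{L2}
For suitable $\kappa$ and $\Lambda$, every particle has a finite family of admissible fields $u^\omega$ such that
\begin{enumerate}[\rm(a)]
\item $|u^\omega|^2=2e$ for all $\omega$, and $\inp{u^\omega}=0$;
\item $\inp{\cR[u^\omega]}>0$ on $\{e>0\}$;
\item at each time, a distribution $T$ on $\{e>0\}$ with $\curl(Tu^\omega)=0$ for some $\omega$ must vanish.
\end{enumerate}
\end{lem}

\begin{proof}
We construct the fields for $c=0$, $a=1$ and a vertical axis, and transport them by similarities. Put
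\[
\alpha=m^{-1/2}c'\cdot e_z,\qquad\beta=m^{-1/2}a',\qquad V=\alpha e_z+\beta x,
\]
so that $|\alpha|+|\beta|\le\kappa$ and $-\partial_te=\Lambda me_0+m^{3/2}\divv(e_0V)$.

By a meridional field we mean a field $b=\rho^{-1}\nabla^\perp\chi(\rho,z)$, where $\nabla^\perp=(-\partial_z,\partial_\rho)$. Such a field is divergence free. Let $Q(b)$ be the pressure in $\Omega$ of the tensor
\[
F(b)=b\otimes b-|b|^2e_\theta\otimes e_\theta,
\]
and let $Q_0(b)=(-\Delta)^{-1}\divv\divv F(b)$ in $\bR^3$. The function $Q_0(b)$ is axisymmetric.

We claim that for each $q\in\overline\bD$ there are two smooth meridional fields $w$, compactly supported in $\bD\setminus\{q\}$, whose gradients $\nabla Q_0(w)(q)$ are linearly independent. If not, some vector $\xi\neq0$ in the $(\rho,z)$ plane is orthogonal to all these gradients. Let $\Phi$ be the Newtonian potential of the axisymmetric dipole layer with direction $\xi$ on the circle through $q$. Then $\int\nabla^2\Phi:F(w)=0$ for all such $w$. Taking rapidly oscillating stream functions, we find
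\[
\nabla^2\Phi(\eta,\eta)=\nabla^2\Phi(e_\theta,e_\theta)
\]
on $\bD\setminus\{q\}$ for every unit vector $\eta$ in the $(\rho,z)$ plane. By axisymmetry $\nabla^2\Phi$ is then a multiple of the identity there, and it vanishes because $\Phi$ is harmonic. Analyticity and decay give $\Phi=0$ off the circle. This is impossible, since $\Phi$ is locally integrable and $\Delta\Phi\ne0$.

The claim and a partition of unity give nonzero smooth meridional fields $w_1,\dots,w_I$, compactly supported in $\bD$, and a representation
\[
V=\sum_i\gamma_i\,\rho^{-1}\nabla^\perp Q_0(w_i)\quad\text{on }\overline\bD .
\]
The $\gamma_i$ are smooth, linear in $(\alpha,\beta)$, and vanish near $\supp w_i$. We normalize the $w_i$ beforehand so that $|w_i|^2\le e_0$. Set $b_i=-\frac{8I}3\rho^{-1}\nabla^\perp(\gamma_ie_0)$. This is $\varphi_+^2$ times a smooth field of size $O(|\alpha|+|\beta|)$, and
\begin{equation}\label{flux}
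\divv(e_0V)=\frac3{8I}\sum_ib_i\cdot\nabla Q_0(w_i).
\end{equation}
For small $\kappa$ we have $|b_i|^2\le e_0$. Our family is $u^\omega=m^{1/2}U^\omega$, where $U^\omega$ runs through the $8I$ fields
\[
U=b\pm(2e_0-|b|^2)^{1/2}e_\theta,\qquad b\in\{\,b_i+w_i,\ b_i-w_i,\ -b_i+\tfrac12w_i,\ -b_i-\tfrac12w_i\,\}.
\]
These depend smoothly on $(\alpha,\beta)$, the $u^\omega$ are admissible, and (a) holds.

To prove (b), note that the mixed meridional-azimuthal part of $U\otimes U$ has zero double divergence. Hence $p[U]$ is the sum of $Q(b)$ and a function independent of $\omega$. The map $Q$ is quadratic, and additive on fields with disjoint supports. Averaging therefore gives
\[
\inp{U\cdot\nabla p[U]}=\frac3{8I}\sum_ib_i\cdot\nabla Q(w_i).
\]
The function $Q(w_i)-Q_0(w_i)$ is harmonic in $\Omega$. The energy estimate for the Neumann problem bounds its gradient in $L^2(\Omega)$ by $C\norm{\nabla Q_0(w_i)}_{L^2(\bR^3\setminus\Omega)}\lesssim d^{-5/2}$, with a constant invariant under dilations of $\Omega$. So this gradient is $O(d^{-4})$ on the ring. By \eqref{edge} we can fix $\Lambda$ so that $U\cdot\Delta U+\Lambda e_0\ge c\varphi$ for all small $(\alpha,\beta)$. Using $\inp{u^\omega}\cdot\nabla e=0$, \eqref{flux}, and \eqref{part}, we obtain
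\[
\inp{\cR[u^\omega]}\ge cm\varphi-Cm^{3/2}(|\alpha|+|\beta|)d^{-4}\varphi^2\ge m(c\varphi-C\kappa\varphi^2).
\]
This is positive if $\kappa$ is small.

For (c), write $U=b+U_\theta e_\theta$, where $U_\theta\ne0$ in the ring. The field $U/(\rho U_\theta)=b/(\rho U_\theta)+\nabla\theta$ has helicity $\nabla\theta\cdot\curl(b/(\rho U_\theta))$. If $U\cdot\curl U$ vanished identically, then $w_i/(\rho U_\theta)$ would be a gradient, because $b$ is a nonzero multiple of $w_i$ near $\supp w_i$. Pairing with $w_i$ would give $w_i=0$. Hence $U\cdot\curl U\ne0$ near some circle.

Now suppose $\nabla T\times U+T\curl U=0$. Taking the product with $U$ shows that $T=0$ near that circle. Taking the product with $U\times X$, where $X\perp U$, gives
\[
|U|^2X\cdot\nabla T=T\,\curl U\cdot(U\times X).
\]
So the complement of $\supp T$ is invariant under the flow of $X$. Choose $X=\xi-(\xi\cdot U/U_\theta)e_\theta$ with $\xi$ constant in the $(\rho,z)$ plane. The orbits of these fields project to arbitrary straight segments in $\bD$, so they join every point of the ring to the circle. Thus $T=0$.
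\end{proof}

The next lemma shows that particles with disjoint balls do not disturb one another, however different their speeds are.

\begin{lem}\label{L3}
Let $e$ be the total density of finitely many particles on $J=[t_0,t_1]$ whose balls are disjoint at each time, and let $\eta>0$. Then $J$ can be divided into finitely many intervals carrying strict admissible fields, together denoted by $y$, such that $\big||y|^2-2e\big|\le\eta$, $|y(t+)|\le|y(t-)|$ at the division points, and
\[
|y(t_0+)|^2\le2e(t_0),\qquad|y(t_1-)|^2\ge2e(t_1).
\]
\end{lem}

\begin{proof}
Let $u^1,\dots,u^k$ be all the sums formed by choosing one field of Lemma \ref{L2} for each particle. The pressure of such a sum is the sum of the pressures. The work done on one particle by the pressure of another averages to zero, since the choices are independent and have mean zero. So (a)--(c) of Lemma \ref{L2} hold for these sums on $G=\{e>0\}$.

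We first show that for $H\in C_c(G)$, $\varepsilon>0$ and each $\omega$, there is a smooth solenoidal $W$, compactly supported in $G$, with
\begin{equation}\label{follow}
|u^\omega\cdot W-H|\le\varepsilon e .
\end{equation}
Fix $t$ and let $G_t$ be the slice of $G$. If a finite measure $\sigma$ on $G_t$ annihilates $e^{-1}u^\omega\cdot\curl\Psi$ for all $\Psi\in C_c^\infty(G_t)$, then $\curl(e^{-1}\sigma u^\omega)=0$, and $\sigma=0$ by (c). By the Hahn--Banach theorem these functions are dense in $C_0(G_t)$. A field that satisfies \eqref{follow} with $\varepsilon/2$ at time $t$ satisfies \eqref{follow} at nearby times. A partition of unity in time gives $W$.

Write $R^\omega=\cR[u^\omega]$. Near the edge, $R^\omega\gtrsim e^{1/3}$ for every $\omega$. Take $\chi\in C_c(G)$ with $0\le\chi\le1$ and $\chi=1$ outside that zone, and put $h^\omega=\chi(R^\omega-\inp R)$. For some $\delta>0$,
\[
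R^\omega-h^\omega=(1-\chi)R^\omega+\chi\inp R\ge\delta e^{1/3}\quad\text{on }G .
\]
Let $H_\omega=h^1+\dots+h^\omega$, so that $H_0=H_k=0$. Fix $\varepsilon$ with $12\varepsilon e\le\delta e^{1/3}$. Let $W_0^\omega$ and $W_1^\omega$ satisfy \eqref{follow} for $H_{\omega-1}$ and $H_\omega$, respectively.

Divide $J$ into intervals of equal small length $\tau$, their number being a multiple of $k$, and label them cyclically by $\omega=1,\dots,k$. On an interval with label $\omega$, let $\vartheta$ increase linearly from $0$ to $1$, and set
\[
y=u^\omega+\tau(1-\vartheta)(W_0^\omega-\varepsilon u^\omega)+\tau\vartheta(W_1^\omega+\varepsilon u^\omega).
\]
Since $|W_j^\omega|\lesssim|u^\omega|$, this field is admissible for small $\tau$, and $|y|^2\to2e$ uniformly as $\tau\to0$. For small $\tau$, \eqref{follow} gives
\[
\tfrac12|y|^2\le e+\tau H_{\omega-1}\ \text{ at }\vartheta=0,\qquad \tfrac12|y|^2\ge e+\tau H_\omega\ \text{ at }\vartheta=1 .
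\]
This proves the inequalities at the division points and at the ends of $J$. Finally, $\nabla p[y]-\nabla p[u^\omega]=O(\tau)$ uniformly, and near the edge $y$ is $u^\omega$ times a function of time. Hence
\begin{align*}
\cR[y]&=R^\omega-u^\omega\cdot(W_1^\omega-W_0^\omega+2\varepsilon u^\omega)+O(\tau e^{1/3})\\
&\ge R^\omega-h^\omega-6\varepsilon e-C\tau e^{1/3},
\end{align*}
which is positive on $G$ for small $\tau$.
\end{proof}

From now on we follow a particle through finitely many consecutive time intervals. Between two intervals it may be replaced by particles of smaller total density. We call the ends of these intervals \emph{switching times}.

\begin{lem}\label{L4}
There are constants $c_1\in(0,1)$ and $C$ with the following properties.
\begin{enumerate}[\rm(a)]
\item Let finitely many $\lambda_i>0$ satisfy $\sum\lambda_i\le1$. The ball of a particle of radius $a$ and mass $m$ contains disjoint balls of radii at least $c_1\lambda_i^{1/3}a$ such that particles in them, with masses $c_1\lambda_im$ and arbitrary axes, have smaller total density.
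\item Given $k,L\ge1$, $0<a_0\le1$ and a rational $0<\tau\le a_0^2$, there is $M$ for which the following holds. Let $E\subset\Omega$ be open and convex, with diameter at most $L$ and $\dist(E,\partial\Omega)^4\ge1/(\kappa\tau)$. Let at most $k$ particles of mass at least $M$ occupy disjoint balls $B_i\subset E$. Let $B_i'\subset E$ be disjoint balls, each either equal to $B_i$ or disjoint from all the $B_j$. Suppose all radii lie in $[a_0,1]$. Then in time $\tau$ the particles can be brought to the balls $B'_i$, staying in $E$ with disjoint balls and switching at rational times after the start. Each mass is multiplied by at least $\exp(-C\tau/a_0^2)$ if $B_i'=B_i$, and by at least $c_1^2\exp(-C\tau/a_0^2)$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The ring contains a cube of side $a/10$ on which $e\gtrsim m/a^3$. Choose disjoint dyadic subcubes whose volume fractions lie in $(\lambda_i/8,\lambda_i]$. This is possible if the largest are placed first. Take their inscribed balls. The case of a single $\lambda_i=1$ will be called a turn, since it changes the axis.

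(b) Let $a_1$ be a small rational number. There are three phases. The second lasts for time $\tau a_1^2$, and the other two share the remaining time equally. In the first phase all particles shrink about their centers to radius $a_1$, with $a^3$ affine in time. In the third they expand in the same way to the balls $B_i'$. In these two phases $|a'|a^5\le1/\tau$ and $\int a^{-2}dt\lesssim\tau/a_0^2$.

In the second phase the particles with $B_i'\ne B_i$ move, one after another. Choose a point in the concentric half of $B_i$ such that the segment from it to the center of $B_i'$ stays at distance $4a_1$ from all other current centers. Such a point exists if $a_1$ is small in terms of $k,L,a_0$. Indeed, the bad points lie in at most $k$ cones of aperture $Ca_1/a_0$ with vertex at the center of $B_i'$. The particle turns, flies straight to the chosen point, turns again, and flies straight to the center of $B_i'$. Each turn displaces it by at most $a_1$, so there are no collisions, and by convexity it stays in $E$. All radii remain between $c_1^2a_1$ and $a_1$, so $\int a^{-2}dt\lesssim\tau$ in this phase. We can keep $|c'|\le2kL/(\tau a_1^2)$, and then $|c'|a^5\le\kappa d^4$ for small $a_1$.

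The first condition in \eqref{part} now gives the stated factors, and the third has been checked. The second holds if $M$ is large, since the speeds of all these motions are bounded in terms of $k,L,a_0,\tau$.
\end{proof}

We now return to the equations \eqref{NS}. Over a short time they produce more speed than a strict field has.

\begin{lem}\label{L5}
Let $y$ be strict and admissible on $J$. Then $S_sy(t)\to y(t)$ in $C^{1,1/4}(\overline\Omega)$ as $s\to0$, uniformly in $t$. For all sufficiently small $\tau>0$ and all $t$ with $t,t+\tau\in J$,
\[
|S_\tau y(t)|>|y(t+\tau)|\quad\text{on }\supp y(t+\tau).
\]
\end{lem}

\begin{proof}
The fields $y(t)$ are bounded in $X_{0.7}$, hence precompact in $X_{0.65}$. This gives the first assertion. Consequently, for $u=S_sy(t)$, the term $\bP(u\cdot\nabla u)$ converges to $y\cdot\nabla y+\nabla p[y]$ in $C^{1/4}$. Duhamel's formula and Lemma \ref{L1} give
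\begin{equation}\label{exp}
S_\tau y(t)=e^{\tau\Delta}y(t)-\tau\big(y\cdot\nabla y+\nabla p[y]\big)(t)+o(\tau),
\end{equation}
uniformly in $t$ and on compact subsets of $\Omega$. On a compact subset of $G=\{y\ne0\}$ this implies
\[
|S_\tau y(t)|^2-|y(t+\tau)|^2=2\tau\cR[y]+o(\tau)>0 .
\]

It remains to treat points $(x,t+\tau)\in\overline G$ close to the edge. Let $\xi$ be the direction of $y(x,t+\tau)$, or of $Y_0(x,t+\tau)$ if that value is zero. Then $\xi\cdot y(x,t)\ge|y(x,t+\tau)|-C\tau$ and $\varphi(x,t)\ge-C\tau$. By \eqref{edge}, $\xi\cdot\Delta y\gtrsim\varphi^{-1/2}$ on $\{\varphi>0\}$ in a ball of fixed size around $x$. Put $\ell=\varphi_+(x,t)+\sqrt\tau$. For $\tau/2\le s\le\tau$, the heat kernel centered at $x$ gives mass at least $c>0$ to $\{0<\varphi<C\ell\}$. Therefore
\[
\xi\cdot\big(e^{\tau\Delta}y(t)-y(t)\big)(x)=\int_0^\tau e^{s\Delta}(\xi\cdot\Delta y(t))(x)\,ds\ge c'\tau\ell^{-1/2}-C\tau .
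\]
By \eqref{exp}, $\xi\cdot S_\tau y(t)(x)\ge|y(x,t+\tau)|+\tau(c'\ell^{-1/2}-C)$. The last term is positive when $\tau$ is small and the point is close enough to the edge.
\end{proof}

The next two lemmas replace a drop in speed by a restart with unchanged speed. The surplus energy is put into oscillations, and viscosity then removes it.

\begin{lem}\label{L6}
Let $\Omega'\Subset\Omega$ be open with $|\partial\Omega'|=0$, and let $y$ be continuous, solenoidal, and compactly supported in $\Omega'$. Let $\cF\subset C(\overline\Omega)$ be a compact set of nonnegative functions $f$ with $f>|y|$ on $\supp y$, and let $\delta>0$. There is a compact set $\cK\subset L^2$ of solenoidal fields such that
\begin{enumerate}[\rm(a)]
\item every $f\in\cF$ equals $|y'|$ almost everywhere for some $y'\in\cK$;
\item for every $y'\in\cK$, $\norm{y'-y}_{H^{-1}}\le\delta$ and $(y'-y)1_{\Omega'}$ is solenoidal.
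\end{enumerate}
\end{lem}

\begin{proof}
Say that a continuous compactly supported field $u$ is below $f$ if $|u|<f$ on $\supp u$, and put $D(u,f)=\int(f^2-|u|^2)$. Suppose $u$ is below $f$ and $D(u,f)>0$. Choose finitely many disjoint small balls, compactly contained in $\{f>|u|\}\cap\Omega\setminus\partial\Omega'$, that carry almost all of this integral. On the ball with center $x_0$, choose unit vectors $\eta\perp u(x_0)$ and $\xi\perp\eta$, and put
\[
w=k^{-1}\curl\big(A\chi\sin(k\xi\cdot x)\,\eta\times\xi\big),\qquad A^2=\tfrac12(f^2-|u|^2)(x_0).
\]
Here $0\le\chi\le1$ is a cutoff equal to one on most of the ball. Then $w=A\chi\cos(k\xi\cdot x)\eta+O(1/k)$. If the balls are small and $k$ is large, the sum $w$ of these fields is as small as we wish in $H^{-1}$, the field $u+w$ is below $f$, and
\[
\norm w_2^2\le D(u,f),\qquad D(u+w,f)<\tfrac78D(u,f).
\]

Take $D_0>\max_\cF D(y,f)$ and $\cK_0=\{y\}$. We construct finite sets $\cK_n$ such that each $f\in\cF$ has some $u\in\cK_n$ below it with $D(u,f)<D_0(7/8)^n$. Given $\cK_n$ and $f$, perturb such a $u$ as above with $\norm w_{H^{-1}}\le2^{-n-1}\delta$, taking $w=0$ if $D(u,f)=0$. The resulting field also serves for all functions uniformly close to $f$. Finitely many such fields therefore suffice for $\cF$, and they form $\cK_{n+1}$.

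Each element of $\cK_{n+1}$ is within $D_0^{1/2}(7/8)^{n/2}$ of $\cK_n$ in $L^2$. So the closure $\cK$ of $\bigcup\cK_n$ is compact, and (b) is clear. For (a), take a limit point of the fields $u\in\cK_n$ associated with $f$.
\end{proof}

\begin{lem}\label{L7}
Let $y\in X_{0.65}$, and suppose $S_sy$ exists for $0\le s\le\tau\le1$. Given an open set $\Omega'\Subset\Omega$ and $R,\varepsilon>0$, there is $\delta>0$ with the following property. If $\zeta$ and $\zeta1_{\Omega'}$ are solenoidal, $\norm\zeta_\infty\le R$, and $\norm\zeta_{H^{-1}}\le\delta$, then $w(s)=S_s(y+\zeta)-S_sy$ exists on $[0,\tau]$, and
\begin{gather}
\norm{w(\tau)}_{C^1}+\int_0^\tau\Big(\norm w_{C^1}^{5/3}+\norm w_{C^{1,1/4}}^{5/4}\Big)ds\le\varepsilon,\label{st1}\\
|w(x,s)|\le1+\sup_{B(x,\varepsilon)}|\zeta|+C(\Omega)\sup_{\Omega\setminus\Omega'}|\zeta| .\label{st2}
\end{gather}
\end{lem}

\begin{proof}
It suffices to consider a sequence $\zeta_j$ as in the statement with $\zeta_j\to0$ in $H^{-1}$. By compactness, $e^{-s\cA}\zeta_j\to0$ in $X_{1/40}$, uniformly for $s\ge s_0>0$. Since $\norm{e^{-s\cA}\zeta_j}_{X_{1/40}}\lesssim s^{-1/40}$, it follows that
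\[
\sup_{0<s\le\tau}s^{1/20}\norm{e^{-s\cA}\zeta_j}_{X_{1/40}}\to0 .
\]
The bilinear Duhamel term maps two fields bounded in this weighted norm into $L^\infty(0,\tau;X_{1/40})$, since its kernel is bounded by $(s-s')^{-21/40}(s')^{-1/10}$. Apply the contraction principle to $w_j-e^{-s\cA}\zeta_j$ in that space, with an exponential weight in time to absorb the terms linear in $S_sy$. We find that $w_j$ exists for large $j$ and
\begin{equation}\label{lin}
w_j-e^{-s\cA}\zeta_j\to0\quad\text{in }L^\infty(0,\tau;X_{1/40}).
\end{equation}
In particular $\norm{w_j(s)}_{X_\beta}\le C_\beta s^{-\beta}$ for $\beta<1$. By interpolation, $w_j(s)\to0$ in $X_{0.65}$ for each $s>0$. Since $0.55\cdot\frac53<1$ and $0.65\cdot\frac54<1$, dominated convergence gives \eqref{st1}.

By \eqref{lin}, it is enough to prove \eqref{st2} for $e^{-s\cA}\zeta_j$, with $1/2$ in place of $1$. For $s\le s_0$ with $s_0$ small, apply \eqref{AG} to $\zeta_j1_{\Omega\setminus\Omega'}$, and apply Lemma \ref{L1}(a) and the Gaussian bound to $\zeta_j1_{\Omega'}$. For $s\ge s_0$ the field tends to zero uniformly.
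\end{proof}

\section{Proof of Theorem \ref{T}}

We prove a more precise statement and then deduce the theorem. The idea is to feed each cell that meets $K$ with a particle, which splits and delivers its energy to the cells of the next generation. Only a fixed fraction of the energy is lost in each generation, however large the ratio of the scales is.

\begin{prop}\label{P}
There are $\Theta\ge1$ and a slow sequence, depending only on $\Omega$, such that conclusions {\rm(i)--(iv)} of Theorem \ref{T} hold for every nonempty compact $K\subset\partial\Omega\times(0,\infty)$ satisfying \eqref{sum}.
\end{prop}

\begin{proof}
We divide the proof into five steps. The number $\Theta$ and the slow sequence are chosen in Step 2, independently of $K$. After that we take $n_0$ large, depending on $K$, and consider only levels $n\ge n_0$.

\medskip
\noindent\textbf{Step 1) Cells.}
The projection $\Sigma$ of $K$ to the time axis is compact, and it has measure zero by \eqref{sum}. Choose $t_*$ so that $t_*+\mathbb Q$ misses $\Sigma$. All positive switching times will belong to $t_*+\mathbb Q$.

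Cover $\partial\Omega$ by finitely many smoothly embedded unit squares with disjoint interiors. A cell of level $n$ is a product $P=S\times I$, where $S$ is the image of a closed grid square of side $r_n$ and $I=t_*+[kr_n^2,(k+1)r_n^2]$ with $k\in\mathbb Z$. Let $\cP_n$ be the set of cells of level $n$ that meet $K$, so that $\#\cP_n\lesssim N(K,r_n)$. The children of $P\in\cP_n$ are the cells of $\cP_{n+1}$ contained in $P$. Their number is between $1$ and $\mu_{n+1}^4$.

Put $\ell_n=\mu_n^{10}r_n$, so that $\ell_{n+1}\le\ell_n/4$. Let $S(\ell,\ell')$ be the set of points $x+h\nu(x)$ with $x$ in the interior of $S$ and $\ell<h<\ell'$. Define
\[
E_P=S(\ell_n,2\ell_n),\qquad E_P^+=S(\ell_{n+1},2\ell_n),\qquad t_P=\min I-r_{n+1}^2 .
\]
On these boxes the normal coordinates differ from an affine map of bounded distortion by $O(\ell_n^2)=o(r_{n+1})$. After trimming a layer of thickness $o(r_{n+1})$, we may therefore treat them as convex.

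For a small $\gamma=\gamma(\Omega)$, the box $E_P$ contains $\mu_{n+1}^4+1$ disjoint balls of radius $\gamma r_n$, centered at the heights $\ell_n+jr_n$ above the center of $S$. Call the lowest one $B_P$, and call the others parking balls.

\medskip
\noindent\textbf{Step 2) Particles.}
For a constant $C_0\ge2$ to be chosen, put $\Theta=2C_0$ and
\[
m_P=\sum_{l\ge n}C_0^{\,l-n}\,2^lr_l\;\#\{P'\in\cP_l:P'\subset P\},\qquad P\in\cP_n .
\]
By \eqref{sum},
\begin{equation}\label{mass}
\sum_Pm_P<\infty,\qquad m_P\ge2^nr_n,\qquad m_P\ge C_0\sum_{P'\text{ child of }P}m_{P'} .
\end{equation}

Suppose that at time $t_P$ a particle of mass at least $m_P$ occupies $B_P$. We reduce its mass to $m_P$ and split it by Lemma \ref{L4}(a) into one particle for each child $P'$, with
\[
\lambda_{P'}=\frac12\Big(\frac{m_{P'}}{\sum m_{P''}}+\frac1{\#\{P''\}}\Big),
\]
where $P''$ runs over the children of $P$. We call these particles the family of $P$. Their masses are at least $\frac12c_1C_0m_{P'}$, and their radii are at least a constant times $\mu_n^{-4/3}r_n$.

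The family moves in time windows of length $r_{n+3}^2$. In the window beginning at $t_P$, its members move within $E_P$ to separate parking balls. In the window ending at $t_{P'}$, the particle of $P'$ moves within $E_P^+$ to $B_{P'}$. Children with the same time interval share a window. Outside the windows the particles rest in their parking balls. At time $t_{P'}$ the particle of $P'$ leaves the family and is split in its turn.

In units where $r_n=1$, these moves are given by Lemma \ref{L4}(b), with
\[
k\lesssim\mu_n^4,\quad L\lesssim\mu_n^{10},\quad a_0\simeq\mu_n^{-4/3},\quad\tau\simeq\mu_n^{-6},\quad\dist(E,\partial\Omega)\gtrsim\mu_n^9 .
\]
The required mass is at most $M(\mu_n)r_n$, for a function $M$ depending only on $\Omega$. Each particle moves twice, passes through at most $\mu_{n+1}^2+1$ windows, and rests for a time at most $r_n^2$. For large $n$ it therefore retains at least the fraction
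\[
c_1^4\exp\big(-C\mu_n^{-4/3}-\Lambda\gamma^{-2}\big)\ge c_2:=\tfrac12c_1^4e^{-\Lambda/\gamma^2}
\]
of its mass. Choose $C_0=2/(c_1c_2)$. Then choose the sequence to grow so slowly that $(\mu_n+1)M(\mu_n)\le2^n$ for all large $n$. The mass of the particle of $P'$ never falls below $m_{P'}\ge2^{n+1}r_{n+1}\ge M(\mu_n)r_n$. Thus all the moves are possible, and the construction continues at $P'$.

We check that different families do not collide. The family of $P=S\times I\in\cP_n$ lives during
\[
[\min I-r_{n+1}^2,\ \max I-r_{n+1}^2-r_{n+2}^2].
\]
So families of the same level are separated in space or in time. Moreover, no family of level $n$ is present in the open interval of length $r_{n+2}^2$ preceding any time $t_P$ of level $n$. These intervals contain the windows in which the families of level $n-1$ make their deliveries. Outside its delivery windows, a family of level $n-1$ stays above the height $\ell_{n-1}>2\ell_n$. Families whose levels differ by two or more occupy disjoint ranges of heights.

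To start the construction, place at time zero one particle for each $P\in\cP_{n_0}$ in a small ball in $\{\dist(x,\partial\Omega)>3\ell_{n_0}\}$. In the window of length $r_{n_0+2}^2$ ending at $t_P$, move it to $B_P$ within the connected set $\{\dist(x,\partial\Omega)>\ell_{n_0}\}$. These windows lie at positive times when $n_0$ is large. The proof of Lemma \ref{L4}(b) applies, with polygonal paths having more segments. There are only finitely many such moves, so sufficiently large initial masses suffice.

Let $e$ be the total density of all the particles. Families of level $n$ lie within parabolic distance $C\ell_n$ of $K$. We record three properties of $e$.
\begin{enumerate}[(P1)]
\item Near any time outside $\Sigma$ there are finitely many particles and finitely many switching times. The balls are disjoint, and $e(t+)\le e(t-)$.
\item The density $e$ is bounded near each point outside $K$, while $\max_{B_P}e(t_P-)\gtrsim r_n^{-2}$ for $P\in\cP_n$.
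\item If $\psi=1$ or $\psi\in C_c^\infty(\overline\Omega\times(0,\infty))$, then $g_\psi(t)=2\int e\psi\,dx$ has bounded variation, and its derivative gives no mass to $\Sigma$.
\end{enumerate}
For (P3), note that the center and radius of a particle in a family of level $n$ have total variation $O(\ell_n)$, and that its mass decreases. Its contribution to $g_\psi$ therefore has variation bounded by a constant times its initial mass. These masses are summable by \eqref{mass}. Each contribution is absolutely continuous except for jumps at switching times, and these times miss $\Sigma$.

\medskip
\noindent\textbf{Step 3) Comparison fields.}
Divide $[0,\infty)\setminus\Sigma$ into a locally finite family of compact intervals $J_i$, $i\in\mathbb N$, of length at most one, with all switching times among their endpoints. Apply Lemma \ref{L3} on $J_i$ with $\eta=4^{-i}$. We obtain a piecewise strict field $y$ with $|y(t+)|\le|y(t-)|$ at every division point.

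Subdivide each of the resulting intervals into slots so short that Lemma \ref{L5} applies. We also require that, on a slot in $J_i$ starting at $t$,
\begin{equation}\label{short}
\norm{S_sy(t+)-y(t+)}_{C^{1,1/4}}+\norm{y(t+s)-y(t+)}_\infty\le2^{-i}.
\end{equation}
Enumerate all slots as $[t_k,t_k+\tau_k]$, $k\in\mathbb N$, and put $y_k=y(t_k+)$. Let $k^+$ denote the slot that follows slot $k$, and set $f_{k^+}=|S_{\tau_k}y_k|$. By Lemma \ref{L5},
\[
f_{k^+}>|y(t_{k^+}-)|\ \text{ on }\supp y(t_{k^+}-),\qquad\text{hence}\qquad f_{k^+}>|y_{k^+}|\ \text{ on }\supp y_{k^+}.
\]
Each $J_i$ contains finitely many slots. So \eqref{short} and Lemma \ref{L3} give
\begin{equation}\label{close}
\norm{f_k-\sqrt{2e(t_k-)}}_\infty\to0\quad\text{as }k\to\infty .
\end{equation}

\medskip
\noindent\textbf{Step 4) Restarts.}
Let $\cF_{k^+}$ be the set of nonnegative functions $f$ on $\overline\Omega$ with
\[
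\norm{f-f_{k^+}}_\infty\le\delta_{k^+},\qquad\operatorname{Lip}f\le1+\norm{\nabla S_{\tau_k}y_k}_\infty .
\]
This set is compact. We take $\delta_k\le2^{-k}$ so small that every $f\in\cF_k$ exceeds $|y_k|$ on $\supp y_k$.

For each slot other than the one starting at zero, choose a smooth open set $\Omega_k\Subset\Omega$ containing the supports of $y_k$ and $e(t_k-)$. Apply Lemma \ref{L7} to $y_k$ and $\Omega_k$, with $R=2\max_{\cF_k}\norm f_\infty+1$ and $\varepsilon=\min\{2^{-k},\delta_{k^+}\}$. Then apply Lemma \ref{L6} to $y_k$, $\Omega_k$ and $\cF_k$ with the resulting $\delta$. Let $\cK_k$ be the set of fields $y'$ in the compact set so obtained for which $|y'|\in\cF_k$. It is compact in $X_0$. For the slot starting at zero, put $\cK_k=\{y_k\}$.

If $y'\in\cK_k$, then $|S_{\tau_k}y'|\in\cF_{k^+}$ by \eqref{st1}. Hence there is $y''\in\cK_{k^+}$ with $|y''|=|S_{\tau_k}y'|$. This relation between $y'$ and $y''$ is closed, and it can be solved along any finite chain of consecutive slots. By compactness of $\prod_k\cK_k$, there is a choice of $y_k'\in\cK_k$ with
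\begin{equation}\label{match}
|y'_{k^+}|=|S_{\tau_k}y_k'|\quad\text{for all }k .
\end{equation}
Define $v(t)=S_{t-t_k}y'_k$ on slot $k$, and let $\pi=p[v]+\pi_S$ be its pressure. Then (ii) holds with $Z=\Sigma\cup\{t_k:k\in\mathbb N\}$.

\medskip
\noindent\textbf{Step 5) Verification.}
On each slot, $v$ satisfies the energy equality. By \eqref{match} the energy is continuous from one slot to the next. Let $(t',t'')$ be a component of $(0,\infty)\setminus\Sigma$. By \eqref{close}, $\int|v(t_k-)|^2$ tends to $g_1(t'+)$ or $g_1(t''-)$ as $t_k$ approaches an endpoint other than zero. So on this component the energy is bounded by $g_1(t'+)$, and the dissipation is $g_1(t'+)-g_1(t''-)$. On the first component, $g_1(0+)$ is replaced by $\norm{y(0+)}_2^2$. Summing over the components and using (P3) gives $v\in L^\infty_tL^2_x\cap L^2_tH^1_0$.

It follows that $v\in L^{10/3}$ and $v\cdot\nabla v\in L^{5/4}$, so \eqref{pE} controls $p[v]$. Each $y_k$ vanishes near $\partial\Omega$. Hence \eqref{pS}, \eqref{short}, and \eqref{st1} give
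\[
\iint|\pi_S|^{5/3}+|\nabla\pi_S|^{5/4}\lesssim\sum_i2^{-i}+\sum_k2^{-k}<\infty .
\]
This proves (i). Multiplying all the tolerances by a small constant makes the last integral as small as we wish.

Now let $\psi$ be as in (iii). All terms of \eqref{LEE} are integrable by (i). On one slot, the right side of \eqref{LEE} minus the left side equals the increment of $\int|v|^2\psi\,dx$. By \eqref{match} these increments telescope, and by \eqref{close} their sum over a component $(t',t'')$ is $g_\psi(t''-)-g_\psi(t'+)$. By (P3) the sum over all components is the total increment of $g_\psi$, which is zero. Since $|\Sigma|=0$, this proves (iii).

Finally we identify the singular set. Every point of $K$ lies in cells $P\in\cP_n$ of all levels, and the sets $B_P\times\{t_P\}$ converge to it. The field $v$ is continuous just before $t_P$. By (P2) and \eqref{close}, it is unbounded near that point.

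Conversely, on slot $k$ we have $|y_k|\le|y_k'|\le\sqrt{2e(t_k-)}+C$, and the right side equals $C$ outside $\Omega_k$. From \eqref{short} and \eqref{st2} we obtain
\[
|v(x,t)|\lesssim1+\sup_{B(x,2^{-k})}\sqrt{e(t_k-)}\qquad\text{for }t_k<t<t_k+\tau_k,
\]
except on the first slot, where $v$ is bounded. Near a point outside $K$, (P2) bounds the right side uniformly for all but finitely many slots, and $v$ is bounded on each remaining slot. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
If $K$ is empty, take $v=0$. Otherwise let $\Theta$ and $(\mu_n)$ be given by Proposition \ref{P}. By Example \ref{X1}, every compact $K$ with $\Mdim K<1$ satisfies \eqref{sum}. So do the two sets of Hausdorff dimension one in Example \ref{X2}. Proposition \ref{P} applies to all of them.
\end{proof}

\end{document}
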